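# A short proof that best Egyptian underapproximations are almost never eventually greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovač proved that the positive reals with eventually greedy best Egyptian underapproximations form a set of Lebesgue measure zero. We give a short proof that uses no induction, no partitions into intervals of best approximation, and no analysis of fractional parts. The same two lemmas also show that the set is σ-porous, and hence meagre.

## 1. Introduction

An *$n$-term sum* is a number $1/m_1+\dots+1/m_n$ with positive integers $m_1<\dots<m_n$. For $x>0$, let $B_n(x)$ be the largest $n$-term sum that is strictly smaller than $x$. This is the *best $n$-term Egyptian underapproximation* of $x$. (For its existence see [5, Theorem 3]. Below, the maxima we use exist by hypothesis or are exhibited.)

For $s\ge1$, let $E_s$ be the set of $x>0$ for which there is a strictly increasing sequence of positive integers $(m_k)$ such that
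$$B_n(x)=\frac1{m_1}+\dots+\frac1{m_n}\qquad\text{for all } n\ge s. \tag{1}$$
The elements of $E=\bigcup_s E_s$ are the numbers with *eventually greedy best Egyptian underapproximations*. Erdős and Graham [2, p. 31] found it conceivable that almost every positive real belongs to $E$. Kovač proved the opposite.

**Theorem A** (Kovač [3]). *The set $E$ has Lebesgue measure zero.*

### Previous work

Nathanson [5] and Chu [1] studied when greedy underapproximations are best, especially for two terms. Kovač and Tang [4] recently proved that every positive rational has eventually greedy best underapproximations, and gave an irrational example as well.

To my knowledge, the only proof of Theorem A in the literature is the original one, which has two parts.

* The first part shows that the greedy two-term sum is not best on a fixed proportion of $(1/i,1/(i-1)]$, for large $i$. It rewrites competing sums as $1/i+1/x_k$, estimates the nonlinear sequence $x_k$ and its increments modulo $1$, and converts fractional parts back into lengths.
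* The second part constructs the partitions of $(0,\infty)$ into level sets of $B_n$ and establishes five properties of them, including refinement and a uniform mesh bound. It then proves a contraction inequality for a two-parameter family of sets, treating an exceptional interval in each cell, and iterates that inequality.

### What is new

Section 2 is a complete proof of Theorem A that simplifies both parts.

1. **The second part is removed.** We look only at one point $x$ and the interval $(B_n(x),x]$. A few lines (Lemma 2) show that a translate of the two-term problem appears in this interval, so $x$ cannot be a density point.
2. **The first part becomes a comparison of two spacings** (Lemma 1). The difference of consecutive unit fractions equals their product, so both spacings can be read off directly. The comparison then comes down to $4\cdot18^2<37^2-1$ and $38^2+1=5\cdot17^2$.

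Lemma 1 is local: it finds a gap in *every* suitable short interval. This gives a strengthening of Theorem A that appears to be new. It is proved in Section 3 and is not needed for Theorem A.

**Theorem B.** *The set $E$ is σ-porous. In particular, it is meagre.*

Three ideas are borrowed. The reduction to two terms is Kovač's. The competing sums $1/(i+1)+1/k$ were used by Chu [1, §3] and by Kovač. Playing two consecutive competitors against each other is a geometric form of Kovač's differencing trick. No lemma from these papers is assumed.

The only outside result used for Theorem A is the Lebesgue density theorem: if $F\subseteq\mathbb R$ is measurable, then $|F\cap(x-\delta,x+\delta)|/(2\delta)\to1$ as $\delta\to0$ for almost every $x\in F$. Here $|\cdot|$ denotes Lebesgue measure. A remark at the end of Section 2 shows how to avoid even this.

## 2. Proof of Theorem A

Call $z>0$ *2-greedy* if $B_2(z)-B_1(z)$ is a unit fraction. For an integer $i\ge16$, put
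$$h_i=\frac1{20\,i(i+1)},\qquad W_i=\frac1i+[17h_i,\,18h_i]=\frac1{i+1}+[37h_i,\,38h_i].$$
The two descriptions of $W_i$ agree because $1/i-1/(i+1)=20h_i$. Since $W_i\subset(1/i,\,1/(i-1))$, these intervals are disjoint, and $B_1(z)=1/i$ for $z\in W_i$.

**Lemma 1.** *Every closed interval $I\subseteq W_i$ of length $5000h_i^2$ contains an open interval of length $h_i^2$ with no 2-greedy number in it.*

*Proof.* Write $h=h_i$. Call a point of $W_i$ a *greedy point* if it has the form $1/i+1/j$, and a *rival* if it has the form $1/(i+1)+1/k$, where $j,k$ are positive integers. Rivals are 2-term sums, since $1/k\le38h<1/(i+1)$. The difference of consecutive unit fractions equals their product, so:

* the gap between consecutive greedy points lies between $17^2h^2$ and $18^2h^2$;
* the gap between consecutive rivals lies between $37^2h^2$ and $38^2h^2$.

Write $I=1/(i+1)+[\alpha,\beta]$. Then $1/\alpha-1/\beta\ge5000/38^2>3$, so $I$ contains three consecutive rivals $p_1<p_2<p_3$. Thus $[p_1,p_1+h^2)$ and $[p_2,p_2+h^2)$ both lie in $I$.

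Suppose that each of these two intervals contains a greedy point. The distance $d$ between those points satisfies
$$4\cdot18^2h^2<(37^2-1)h^2<d<(38^2+1)h^2=5\cdot17^2h^2 .$$
So $d$ is longer than four consecutive greedy gaps and shorter than five, which is impossible.

Hence, for some $p\in\{p_1,p_2\}$, the interval $[p,p+h^2)$ contains no greedy point. If some $z\in(p,p+h^2)$ were 2-greedy, then $B_2(z)$ would have the form $1/i+1/j$ and satisfy $p\le B_2(z)<z$. It would be a greedy point of $[p,p+h^2)$, a contradiction. ∎

Now fix $s\ge1$. Call an integer $n\ge s$ a *cut* of $x\in E_s$ if $B_n(x)$ can be written as an $n$-term sum whose terms are all at least $x-B_n(x)$. In that case $0<x-B_n(x)\le1/n$.

**Lemma 2.** *Every $x\in E_s$ has infinitely many cuts. If $n$ is a cut of $x$ and $q=B_n(x)$, then for every $y\in E_s\cap(q,x]$ we have $B_n(y)=q$, and $y-q$ is 2-greedy.*

*Proof.* Take $(m_k)$ as in (1). Since $\sum1/m_k\le x$ and the harmonic series diverges, $m_{n+1}>m_n+1$ for infinitely many $n\ge s$. For such $n$, the $(n+1)$-term sum $B_n(x)+1/(m_n+1)$ exceeds $B_{n+1}(x)$, so it is at least $x$. Therefore $n$ is a cut.

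Now let $n$ be any cut of $x$, and let $y\in E_s\cap(q,x]$. From $q<y\le x$ we get $B_n(y)=q$. Since $y\in E_s$, there are positive integers $a<b$ with
$$B_{n+1}(y)=q+\frac1a,\qquad B_{n+2}(y)=q+\frac1a+\frac1b .$$
Let $\sigma<y-q$ be a $t$-term sum. Its terms are smaller than $x-q$, so they differ from the terms in the representation of $q$ given by the cut. Thus $q+\sigma$ is an $(n+t)$-term sum below $y$, and $\sigma\le B_{n+t}(y)-q$. Taking $t=1,2$ gives $B_1(y-q)=1/a$ and $B_2(y-q)=1/a+1/b$. ∎

*Proof of Theorem A.* Let $U$ be the union of all open intervals in $(0,\infty)$ that contain no 2-greedy number. For $i\ge16$ we have $h_i<1/5000$, so $W_i$ contains $\lfloor1/(5000h_i)\rfloor\ge10^{-4}/h_i$ non-overlapping closed intervals of length $5000h_i^2$. Lemma 1 therefore gives $|U\cap W_i|\ge10^{-4}h_i$.

For $0<\delta\le1/15$, put $l=\lceil1/\delta\rceil+1$. Then $16\le l\le2/\delta$, and $W_i\subset(0,\delta)$ for all $i\ge l$. Hence, with $c=10^{-6}$,
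$$|U\cap(0,\delta)|\ \ge\ 10^{-4}\sum_{i\ge l}h_i\ =\ \frac{10^{-4}}{20\,l}\ \ge\ c\,\delta. \tag{2}$$

Let $F$ be the closure of $E_s$, and let $x\in E_s$. Take a cut $n\ge15$ of $x$, and put $q=B_n(x)$ and $\delta=x-q\le1/n$. By Lemma 2, the set $q+(U\cap(0,\delta))$ misses $E_s$. It is open, so it also misses $F$. By (2),
$$|(x-\delta,x)\setminus F|\ge c\,\delta. \tag{3}$$
Since $x$ has infinitely many cuts, (3) holds for arbitrarily small $\delta$. So no point of $E_s$ is a density point of $F$. As $E_s\subseteq F$, the Lebesgue density theorem shows that $E_s$ is null. Hence $E=\bigcup_sE_s$ is null. ∎

**Remark.** An elementary covering argument can replace the density theorem. Suppose that a bounded set $S\subseteq E_s$ has outer measure $\mu>0$, and let $O\supseteq S$ be open. The intervals $(x-\delta,x+\delta)\subseteq O$ for which (3) holds cover $S$, so finitely many of them have a union of measure at least $\mu/2$.

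From these, repeatedly select a longest interval disjoint from those already selected. The concentric triples of the selected intervals cover that union, so the selected intervals have total length at least $\mu/6$. Now (3) gives $|O\setminus F|\ge c\mu/12$, while $|O\cap F|\ge\mu$. Thus every open $O\supseteq S$ has measure at least $(1+c/12)\mu$, which contradicts the definition of $\mu$.

## 3. Proof of Theorem B

A set $S\subseteq\mathbb R$ is *porous* if for each $x\in S$ there is a $\kappa>0$ such that, for arbitrarily small $r>0$, the interval $[x-r,x+r]$ contains an interval of length $\kappa r$ disjoint from $S$. A set is *σ-porous* if it is a countable union of porous sets. Porous sets are nowhere dense, so σ-porous sets are meagre. Being σ-porous is strictly stronger than being both null and meagre [6].

Fix $s$. Let $V_i$ be the right half of $W_i$, and let $V=\bigcup_{i\ge16}V_i$. For $t\ge s$, put
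$$P_t=\{x\in E_s:\ x-B_n(x)\notin V\text{ for every cut }n\ge t\text{ of }x\},$$
and let $P=E_s\setminus\bigcup_{t\ge s}P_t$. It suffices to show that $P$ and all the $P_t$ are porous.

**The sets $P_t$.** Let $x\in P_t$, let $n\ge\max(t,15)$ be a cut of $x$, and put $q=B_n(x)$. Choose $i$ with
$$\frac1{i-1}<x-q\le\frac1{i-2}.$$
Then $i>n$ and $q+V_i\subset(q,x)$.

By Lemma 2, any $y\in E_s\cap(q+V_i)$ has $B_n(y)=q$. Since $y-q<x-q$, the integer $n$ is also a cut of $y$, and so $y\notin P_t$. Thus the interval $q+V_i$ misses $P_t$. It lies within distance $r=1/(i-2)-1/i$ of $x$, and its length is
$$\frac{h_i}2=\frac{i-2}{80(i+1)}\,r\ge\frac r{100}.$$
As $n\to\infty$ through the cuts of $x$, we have $r\to0$. So $P_t$ is porous.

**The set $P$.** Let $x\in P$. There are arbitrarily large cuts $n$ of $x$ for which $z=x-B_n(x)$ lies in some $V_i$. Here $i>n$, because $1/i<z\le1/n$.

For large $n$ we have $r:=5000h_i^2\le h_i/2$, so $[z-r,z]\subseteq W_i$. By Lemma 1, this interval contains an interval of length $r/5000$ with no 2-greedy number. By Lemma 2, the translate of that interval by $B_n(x)$ is a subinterval of $[x-r,x]$ that misses $E_s$. Again $r\to0$ as $n\to\infty$, so $P$ is porous. ∎

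## References

[1] H. V. Chu, *A threshold for the best two-term underapproximation by Egyptian fractions*, Indag. Math. (N.S.) 35 (2024), 350–375.

[2] P. Erdős and R. L. Graham, *Old and new problems and results in combinatorial number theory*, Monographies de L'Enseignement Mathématique 28, Geneva, 1980.

[3] V. Kovač, *On eventually greedy best underapproximations by Egyptian fractions*, J. Number Theory 268 (2025), 39–48; arXiv:2406.07218.

[4] V. Kovač and Q. Tang, *Eventually greedy best Egyptian underapproximations of rational numbers via optimal control*, arXiv:2607.28387 (2026).

[5] M. B. Nathanson, *Underapproximation by Egyptian fractions*, J. Number Theory 242 (2023), 208–234.

[6] L. Zajíček, *Sets of σ-porosity and sets of σ-porosity (q)*, Časopis Pěst. Mat. 101 (1976), 350–359.
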